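# Learning to control nonlinear systems with errors in the state measurements

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study episodic control of an unknown nonlinear system on $\mathbb R^d$ with Gaussian process noise of level $\sigma$ and Gaussian measurement error of level $\tau$. The dynamics are bounded and measurable, and otherwise arbitrary. We show that after $T$ episodes, optimistic maximum likelihood finds a policy within $T^{-1/2}\,\mathrm{polylog}(T)$ of the best history-dependent policy. Its online version has regret $T^{1/2+o(1)}$. Both bounds hold for every ratio $\tau/\sigma$ and are polynomial in the horizon. With $A$ actions, the measurement error costs a factor $A^{O(\log\log T/\log(1+\sigma^2/\tau^2))}$, and we prove that a factor of this form is necessary.

## 1 Introduction

We study the control of an unknown system whose state is measured with error. An episode consists of $H$ steps of
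$$x_{h+1}=F_h(x_h,a_h)+\sigma\xi_{h+1},\qquad y_h=x_h+\tau\zeta_h. \tag{1}$$
The state $x_h\in\mathbb R^d$ is hidden. The $\xi_h$ and $\zeta_h$ are independent standard Gaussian vectors, and $\sigma,\tau>0$ are known. After seeing $y_h$, the controller chooses $a_h\in[A]=\{1,\dots,A\}$, where $A\ge2$, using the whole past of the episode. The $F_h$ are unknown measurable maps into $Z=[-\sigma R,\sigma R]^d$, with $R\ge1$. The initial state is $x_1=z_1+\sigma\xi_1$, where $z_1$ has an unknown law on $Z$. The episode earns a known measurable reward $u(y_1,a_1,\dots,y_H,a_H)\in[0,1]$. We ask how many episodes are needed to find a nearly optimal policy.

Model (1) is the standard nonlinear state-space model of tracking, navigation and robotics. Two special cases are well understood. When the state is observed, Kakade et al. (2020) obtain $\sqrt T$ regret for dynamics in a kernel class, and Ren et al. (2023) use the Gaussian noise to represent the system as a linear Markov decision process. When the dynamics are linear, $\sqrt T$ regret is possible from noisy outputs (Simchowitz et al., 2020). Mania et al. (2020, Section 7) list the passage from full to partial observations as an open problem for nonlinear system identification. Vernade et al. (2026, Section 4.3) single out the extension of the known tractable classes of partially observed problems as an open problem in reinforcement learning.

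There are reasons to expect (1) to be hard. Recovering $F_h$ is a regression problem with Gaussian errors in the covariates, for which minimax rates are logarithmic (Fan and Truong, 1993). General partially observed problems need exponentially many episodes (Krishnamurthy et al., 2016). Mhammedi et al. (2020) show that output noise can make learning an unknown nonlinear sensor exponentially costly.

The available polynomial bounds assume that observations reveal the law of the state through an operator with a bounded inverse, or make a related conditioning assumption. This is the case in Jin et al. (2020), Liu et al. (2022), Cai et al. (2022), Uehara et al. (2022) and Chen, Bai and Mei (2023). Closest to our setting, Liu et al. (2023) treat Gaussian emissions from finitely many hidden states. For (1), Gaussian convolution has no bounded inverse on the span of the possible state densities, so these results do not apply. Finite-memory methods for continuous states (Kara et al., 2024) rely on filter stability, and the minorization constant guaranteed by (1) is exponentially small in $R^2$. We know of no earlier bound for (1) that is polynomial in $H$, $R$ and the inverse accuracy, even for $d=1$.

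We prove such a bound. We also show that the optimal exponent of $T$ is the parametric one, whatever the size of the measurement error. Finally, we determine the exponent of $A$ up to a factor of two when $A$ is large. The algorithm is the optimistic maximum likelihood rule of Liu et al. (2022), and our contribution is its analysis and the lower bound.

The idea is as follows. Let $\kappa=\tau^2/\sigma^2$. A frequency that the process noise damps by $e^{-v}$ can be recovered from the measurements at a cost $e^{\kappa v}$. With a single cutoff, balancing the two suggests the rate $T^{-1/(2+2\kappa)}$. Instead, we deconvolve at $m$ consecutive steps, with cutoffs that decrease along the window. The cost of each inversion is offset by the damping at the later steps. The total cost stays bounded, while the bias decreases doubly exponentially in $m$.

Section 2 presents the procedure, Section 3 states the upper and lower bounds, and Section 4 contains the proofs.

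**Notation.** We rescale so that $\sigma=1$, and set
$$\beta=1+\frac{\sigma^2}{\tau^2}=1+\frac1\kappa,\qquad S=\big(R\log^2(HAT)\big)^d .$$
We assume $T\ge\max(3,H)$. The density of $N(0,vI)$ is $\phi_v$. The norm $\|\cdot\|$ is the total variation norm of a signed measure, or the $L^1$ norm of a function. Constants $C$ depend only on $d$ and $\kappa$.

## 2 The learning procedure

We allow the transitions to be random. A *model* $M$ consists of a law $\mu$ on $Z$ and Markov kernels $Q_h(\cdot\mid x,a)$ with values in $Z$. Its states are $x_h=z_h+\xi_h$, where $z_1\sim\mu$ and $z_{h+1}\sim Q_h(\cdot\mid x_h,a_h)$. Let $\mathcal M$ be the class of all models. Equation (1) is the case of *deterministic transitions*.

A policy $\pi$ may be randomized and may use the whole observed history. We write $P_M^\pi$ for the law of the observations and actions, $J_M(\pi)$ for the expected reward, and $\bar J_M=\max_\pi J_M(\pi)$. The maximum is attained, by backward induction.

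### 2.1 Approximation kernels and a finite family of models

Let $0<\eta\le1/3$. Choose a cube $Y\supset Z$, with integer half-side at most $R+C\sqrt{\log(1/\eta)}$, such that $\int_{Y^c}\phi_{1+\kappa}(y-z)\,dy\le\eta$ for all $z\in Z$. Lemma 2 provides piecewise monomials $c=(c_1,\dots,c_r)$ and functions $f_{v,j}$, for $v\in\{1,\kappa\}$, such that
$$\Big|1_Y(y)\phi_v(y-x)-\sum_{j=1}^r c_j(y)f_{v,j}(x)\Big|\le\eta\,\phi_{2v}(y-x)\qquad(x,y\in\mathbb R^d). \tag{2}$$
They satisfy
$$|c_j|\le1_Y,\qquad \|f_{v,j}\|+\|f_{v,j}\|_\infty\le C,\qquad r+|Y|\le C\big(R\log^2(1/\eta)\big)^d. \tag{3}$$
The *coefficients* of a model are the numbers
$$\int c_k\,d\mu\qquad\text{and}\qquad \theta_{h,a,i,j,k}=\iint f_{1,i}(x)f_{\kappa,j}(x)\,c_k(z)\,Q_h(dz\mid x,a)\,dx .$$
Partition the coefficient space into cubes of side $\eta/(r^3|Y|)$. From each cube that contains the coefficients of a model with deterministic transitions, pick one such model. This defines a finite family $\mathcal M_\eta$. Proposition 1 shows that it approximates all of $\mathcal M$, uniformly over policies. Unless stated otherwise, we take $\eta=(HAT)^{-3}$, so that $r+|Y|\le CS$.

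### 2.2 Selection rule by optimistic maximum likelihood

The procedure works in rounds. Let $\mathcal L_k(M)$ be the log-likelihood of the observations collected before round $k$, given the actions. Set $\ell=\log(T|\mathcal M_\eta|)$ and
$$\mathcal C_k=\Big\{M\in\mathcal M_\eta:\ \mathcal L_k(M)\ge\max_{M'\in\mathcal M_\eta}\mathcal L_k(M')-2\ell\Big\}.$$
In round $k$, select $M_k\in\mathcal C_k$ maximizing $\bar J_M$, and let $\pi_k$ be an optimal policy for $M_k$. We use two versions.

* The **online** version runs $n=T$ rounds and plays $\pi_k$ once in round $k$.
* The **exploring** version runs $n=\lfloor T/H\rfloor$ rounds and plays $\pi_k^{(1)},\dots,\pi_k^{(H)}$ in round $k$. Here $\pi^{(h)}$ follows $\pi$ before step $h$ and takes uniform actions from step $h$ on. It returns $\hat\pi=\pi_k$ for a uniformly chosen $k\le n$.

Neither version uses a window length or a frequency cutoff. These enter only in the analysis.

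## 3 Rates of convergence

Define the minimax error and the minimax regret by
$$\mathcal E_T=\sup_u\,\inf\,\sup_{M\in\mathcal M}\mathbb E\big[\bar J_M-J_M(\hat\pi)\big],\qquad \mathcal R_T=\sup_u\,\inf\,\sup_{M\in\mathcal M}\mathbb E\sum_{k=1}^T\big[\bar J_M-J_M(\pi_k)\big].$$
The infima are over all algorithms that use $T$ episodes. Returning a randomly chosen played policy shows that $\mathcal R_T\ge T\mathcal E_T$.

### 3.1 Oracle inequality and upper bounds

The first result shows that the procedure does as well as the best window length allows.

**Theorem 1.** *Let $M\in\mathcal M$, and let $m$ be any integer with $\beta^m\ge4$. The exploring version satisfies*
$$\mathbb E\big[\bar J_M-J_M(\hat\pi)\big]\le CH^2S^4m^2A^{(m+1)/2}\,T^{-1/2+2\beta^{-m}} .$$
*The online version satisfies*
$$\mathbb E\sum_{k=1}^T\big[\bar J_M-J_M(\pi_k)\big]\le H^{3/2}(CAS)^{m+5}\,T^{1/2+2\beta^{-m}} .$$

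A longer window has more action sequences to explore, but a smaller deconvolution cost $T^{2\beta^{-m}}$. Two choices of $m$ are of interest.

**Theorem 2.** *(i) Let $m_T=\lceil\log(4\log T)/\log\beta\rceil$ and $\gamma=\log A/\log\beta$. Then*
$$\mathcal E_T\le CH^2AS^5\,\frac{(4\log T)^{\gamma/2}}{\sqrt T},\qquad \mathcal R_T\le H^{3/2}(CAS)^{m_T+5}\sqrt T .$$
*(ii) For each $\delta\in(0,1/2)$ there is an integer $m\le1+(1+\kappa)\log(2/\delta)$ such that*
$$\mathcal E_T\le CH^2S^4m^2A^{(m+1)/2}\,T^{-1/2+\delta},\qquad \mathcal R_T\le H^{3/2}(CAS)^{m+5}\,T^{1/2+\delta}.$$

Fix $d$ and $\kappa$. By (ii), the number of episodes needed for accuracy $\varepsilon$ is polynomial in $H$, $A$, $R$ and $1/\varepsilon$. If $A$ is also fixed, then by (i) it is at most $H^4R^{10d}\varepsilon^{-2}$ times a power of $\log(HR/\varepsilon)$. For fixed $H$, $A$ and $R$, the regret is at most $\sqrt T\exp\big(O((\log\log T)^2)\big)$.

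**Remark 1.** The exponent $1/2$ cannot be improved, since the model contains two-armed bandits when $H\ge2$. That it can be reached does not follow from a revealing property over several steps alone. For general multi-step revealing problems, any sublinear regret bound that is polynomial in the problem size has order at least $T^{2/3}$ (Chen, Wang et al., 2023).

**Remark 2.** Suppose that the actions range over a cube of fixed dimension, that $F_h$ is uniformly Lipschitz in the action, and that $u$ depends only on the observations. Any policy can be imitated by rounding its actions to a grid while remembering the unrounded ones. Because of the process noise, this changes its value by $O(H\times\text{mesh})$. So Theorem 2(ii) gives polynomial sample complexity for continuous actions as well.

### 3.2 Lower bound

In Theorem 2(i), the power of $\log T$ grows with $A$ and with the noise ratio. The next result shows that it must.

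**Theorem 3.** *There is a constant $C_0=C_0(\kappa)$, bounded over $\kappa\ge1$, with the following property. Fix $A\ge C_0$ and $\vartheta\in(0,1/2)$, and let $m=\lfloor\vartheta\log\log T/\log\beta\rfloor$. There is $c_*>0$ such that, for all large $T$, all $H\ge m+1$ and all $R\ge\log T$,*
$$\frac{\mathcal R_T}{T}\ge\mathcal E_T\ge c_*\,\frac{(A/C_0)^{m/2}}{\sqrt T}.$$
*The same holds if the transitions are required to be deterministic.*

For example, take $H=R=\lceil\log T\rceil$ and fix $A\ge C_0$. Theorems 2 and 3 give
$$\frac{\log(A/C_0)}{4\log(1+\sigma^2/\tau^2)}-o(1)\ \le\ \frac{\log(\sqrt T\,\mathcal E_T)}{\log\log T}\ \le\ \frac{\log A}{2\log(1+\sigma^2/\tau^2)}+15d+2+o(1).$$
In particular, for any $d$ and $\kappa$, no bound of the form $\mathcal R_T\le\mathrm{poly}(H,A,R,\log T)\sqrt T$ holds.

**Remark 3.** We do not close the factor of two between these exponents, and we do not determine the exact subpolynomial factor in the regret. The results concern sample complexity only: the procedure is not computationally efficient.

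## 4 Proofs

Write $o=(y,a)$, and integrate over $o$ with respect to Lebesgue measure times counting measure. Let $\pi(o_{<t})$ be the product of the probabilities that $\pi$ gives to the actions along the history $o_{<t}$. If $\Phi(o_{<t})$ is a signed measure or an integrable function, put
$$\|\Phi\|_\pi=\int\pi(o_{<t})\,\|\Phi(o_{<t})\|\,do_{<t}.$$
For $f\in L^1$, define the measure
$$B_h^M(o)f=\int\phi_\kappa(y-x)f(x)\,Q_h(\cdot\mid x,a)\,dx,$$
with $Q_H=\delta_0$. Summing over $a_h$ and then integrating over $y_h$ gives
$$\|B_h^M(o_h)\Phi(o_{<h})\|_\pi\le\|\Phi\|_\pi. \tag{4}$$
The unnormalized filter and the predictive density are
$$\alpha_1^M=\mu,\qquad \alpha^M_{h+1}=B_h^M(o_h)(\phi_1*\alpha_h^M),\qquad q_h^M=\phi_{1+\kappa}*\alpha_h^M .$$
The joint law of $(o_{<h},z_h)$ is $\pi(o_{<h})\alpha_h^M(dz)\,do_{<h}$, so $\|\alpha_h^M\|_\pi=1$. The density of $(o_{<h},y_h)$ is $\pi(o_{<h})q_h^M(y_h)$.

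### 4.1 Proofs of theorems

#### 4.1.1 Proof of Theorem 1

Both bounds are trivial if $m>\log_2T$, so assume $m\le\log_2T$.

By Proposition 1, there is $M^\star\in\mathcal M_\eta$ whose episode law is within $CT^{-3}$ of the true one under every policy. Replacing the true model by $M^\star$ changes the law of the whole interaction by at most $CT^{-2}$. It changes the quantities to be bounded by at most $C/T$. We therefore assume that the true model is $M^\star$, and we mark its objects with a star. Let
$$\mathsf h^2(M,\pi)=\int\Big(\sqrt{dP_M^\pi}-\sqrt{dP_\star^\pi}\Big)^2,\qquad \rho=T^{-1/2},\qquad K=C\,T^{2\beta^{-m}},$$
where the constant in $K$ is that of Lemma 1.

For each version of the procedure and each $1\le t<H+m$, Proposition 3 provides seminorms $N_t^M$ and measures $\lambda_t^\pi$ on a space $\mathbb R^{d'}$. The numbers $e_t(M,\pi)=\int N_t^M\,d\lambda_t^\pi$ satisfy
$$\|P_M^\pi-P_\star^\pi\|\le C(H+m)\rho+\sum_t e_t(M,\pi) \tag{5}$$
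and
$$e_t(M,\pi)\le C\rho+\begin{cases}4mKA^{m/2}\,\mathsf h\big(M,\pi^{(\max(1,t-m))}\big)&\text{(exploring)},\\ 4mK\,\mathsf h(M,\pi)&\text{(online)}.\end{cases} \tag{6}$$

We work on the event of Lemma 3, which has probability at least $1-1/T$. There $M^\star\in\mathcal C_k$, so $\bar J_\star\le J_{M_k}(\pi_k)$. By (5),
$$\bar J_\star-J_\star(\pi_k)\le C(H+m)\rho+\sum_t\min\{1,e_t(M_k,\pi_k)\}.$$
By Lemma 3, the sum of $\mathsf h^2(M_k,\cdot)$ over all policies played before round $k$ is at most $4\ell$. Since $n\rho^2\le1$, (6) gives $\sum_{l<k}e_t(M_k,\pi_l)^2\le b^2$, where
$$b=CmKA^{m/2}\sqrt\ell\quad\text{(exploring)},\qquad b=CmK\sqrt\ell\quad\text{(online)}.$$
Lemma 4, applied for each $t$, now yields
$$\sum_{k\le n}\big[\bar J_\star-J_\star(\pi_k)\big]\le C(H+m)\,b\,\Gamma\sqrt n .$$
Here $\Gamma$ is the quantity defined in that lemma. By Proposition 3, $\Gamma\le CS^2$ for the exploring version and $\Gamma\le mA^{m+1}(CS)^{m+3}$ for the online version. Also $\ell\le CHAS^4$ by Proposition 1, and $H+m\le2Hm$.

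For the first bound, divide by $n\ge T/(2H)$. For the second, take $n=T$. The complementary event contributes at most $1/T$ to the first bound and at most $1$ to the second. ∎

#### 4.1.2 Proof of Theorem 2

For (i), apply Theorem 1 with $m=m_T$. Then $T^{2\beta^{-m}}\le e^{1/2}$, $m^2\le CS$ and $A^{(m+1)/2}\le A(4\log T)^{\gamma/2}$. For (ii), take $m=\lceil\log(2/\delta)/\log\beta\rceil$ and use $\log\beta\ge1/(1+\kappa)$. ∎

#### 4.1.3 Proof of Theorem 3

We build a combination lock, as in Krishnamurthy et al. (2016), whose progress is stored in oscillations of the state density. Two things must be hidden from the learner: the oscillations, and the transitions that read them.

It suffices to treat $d=1$, by setting the other coordinates of every $z_h$ to zero. We first ignore the constraint $|z_h|\le R$ and restore it in Step 6.

**Step 1: the background.** Let $s$ be a large constant and $\lambda_v=s/(s+v)$. For a $2\pi$-periodic function $g$, write $[g]_v(x)=\phi_{s+v}(x)g(\lambda_vx)$. Gaussian conditioning gives $\phi_v*[e^{ik\cdot}]_0=e^{-v\lambda_vk^2/2}[e^{ik\cdot}]_v$. Hence
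$$\phi_1*[e^{ik\cdot}]_0=e^{-b_1k^2}[e^{ik\cdot}]_1,\qquad \phi_\kappa*[e^{ik\cdot}]_1=e^{-b_2k^2}[e^{ik\cdot}]_{1+\kappa},$$
where $b_1=\lambda_1/2$ and $b_2=((1+\kappa)\lambda_{1+\kappa}-\lambda_1)/2$. As $s\to\infty$, we have $b_1\uparrow1/2$ and $b_2\to\kappa/2$. Fix $s$ so large that
$$b_2\ge\frac\kappa4,\qquad \vartheta\log\Big(1+\frac{b_1}{b_2}\Big)<\frac12\log\beta,\qquad \sum_{n\ne0}7^{|n|}e^{-n^2\lambda_1^2(s+1)/2}\le0.1 . \tag{7}$$
Let $\mu_0=c_0[1-\frac12\cos]_0$, where $c_0\in[1,2]$ makes it a probability density. With $\varpi=e^{-b_1}/2\in[0.3,0.5]$, set
$$f_0=\phi_1*\mu_0=c_0[1-\varpi\cos]_1,\qquad p_0=\phi_\kappa*f_0\ge\tfrac{c_0}2\,\phi_{s+1+\kappa}.$$
In the null model, $z_1,\dots,z_{m+1}$ are independent with density $\mu_0$. In every model below, the later $z_h$ are zero.

**Step 2: the frequencies.** Let $\Omega=\lceil\sqrt{2\log T/b_2}\,\rceil$, $k_{m+1}=1$ and $X_{m+1}=3m\Omega$. For $i=m,\dots,1$, put
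$$k_i=\big\lceil\sqrt{X_{i+1}/b_2}\,\big\rceil,\qquad X_i=X_{i+1}+b_1k_i^2 .$$
As $T\to\infty$, the ratio $X_i/X_{i+1}$ tends to $1+b_1/b_2$, uniformly in $i$. By (7), $X_1\le3m\Omega(\log T)^{\vartheta'}$ for some $\vartheta'<1/2$. Thus $X_1=o(\log T)$, and all $k_i\le\Omega$ for large $T$.

Let $\chi=(1-\sqrt{1-\varpi^2})/\varpi\in[1/7,0.3]$ and $\varrho_j=e^{-b_1k_j^2}\chi^{\Omega-k_j}$. Since $\log7<2$ and $b_2k_i^2\ge X_{i+1}$,
$$\prod_{j=1}^m\varrho_j\ge e^{-X_1}=T^{-o(1)},\qquad e^{-(b_1+b_2)k_i^2}\le e^{-m\Omega}\prod_{j=i}^m\varrho_j\quad(i\le m). \tag{8}$$

**Step 3: the alternatives.** Define
$$\nu_j=\frac{c_0}2[\sin(k_j\cdot)]_0,\qquad g(x)=\frac{\sin(\Omega\lambda_1x)}{2(1-\varpi\cos(\lambda_1x))}.$$
Then $\int\nu_j=0$, $|\nu_j|\le\mu_0$ and $|g|\le1$. For $w\in[A]^m$ and $\varepsilon_0\in[0,1]$, the model $M_w$ is
$$\mu=\mu_0+\varepsilon_0\nu_1,\qquad Q_j(\cdot\mid x,a)=\mu_0+1\{a=w_j\}\,g(x)\,\nu_{j+1}\quad(j\le m).$$
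Introduce the functions
$$v_j=\frac{\phi_{1+\kappa}*\nu_j}{p_0},\qquad \psi_0=\frac{\phi_\kappa*(gf_0)}{p_0},\qquad \psi_j=\frac{\phi_\kappa*\big(g\,(\phi_1*\nu_j)\big)}{p_0}.$$
All are bounded by $1$ in absolute value. The denominator of $g$ was chosen so that $gf_0=\frac{c_0}2[\sin(\Omega\cdot)]_1$. Therefore
$$|v_j|\le e^{-(b_1+b_2)k_j^2},\qquad |\psi_0|\le e^{-b_2\Omega^2}\le T^{-2}. \tag{9}$$
Next, the expansion $(1-\varpi\cos x)^{-1}=(1-\varpi^2)^{-1/2}\sum_n\chi^{|n|}e^{inx}$ gives
$$g\,(\phi_1*\nu_j)=\frac{c_0\varrho_j}{8\sqrt{1-\varpi^2}}\Big[\sum_n\gamma_ne^{in\cdot}\Big]_1 ,$$
where, with $k=k_j$,
$$\gamma_n=\tfrac12\chi^{k-\Omega}\big(\chi^{|n-\Omega+k|}+\chi^{|n+\Omega-k|}-\chi^{|n-\Omega-k|}-\chi^{|n+\Omega+k|}\big).$$
We have $\gamma_0=1-\chi^{2k}\ge0.9$ and $|\gamma_n|\le7^{|n|}$. Put $C_1=\sum_n7^{|n|}e^{-\kappa n^2/4}$. By (7),
$$|\psi_j|\le C_1\varrho_j,\qquad \int\psi_jp_0\ge\varrho_j/10\qquad(1\le j\le m). \tag{10}$$
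We take $C_0=100C_1^2$. By (8), for large $T$ we can choose $\varepsilon_0\le1$ such that
$$\varepsilon:=\varepsilon_0\prod_{j=1}^m\varrho_j=\tfrac14C_1^{-m}\sqrt{A^m/T}.$$

**Step 4: the likelihood ratio.** Let $\iota_j=1\{a_j=w_j\}$. The filter of $M_w$ has the form $\alpha_j=(U_j\mu_0+V_j\nu_j)\prod_{i<j}p_0(y_i)$, where $(U_1,V_1)=(1,\varepsilon_0)$ and
$$U_{j+1}=U_j+v_j(y_j)V_j,\qquad V_{j+1}=\iota_j\big(\psi_0(y_j)U_j+\psi_j(y_j)V_j\big).$$
The likelihood ratio of one episode against the null model is $L_w=U_{m+1}+v_{m+1}(y_{m+1})V_{m+1}$. Its expansion has at most $2^{m+1}$ terms. Separating those that contain $\psi_0$ and using (9), we get
$$\Big|L_w-1-\varepsilon_0\sum_{i=1}^{m+1}v_i(y_i)\prod_{j<i}\iota_j\psi_j(y_j)\Big|\le2^{m+1}T^{-2}. \tag{11}$$
By (8)–(10), each term with $i\le m$, including the factor $\varepsilon_0$, is at most $\varepsilon C_1^me^{-m\Omega}$ in absolute value. So for large $T$,
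$$|L_w-1|\le\varepsilon C_1^m\big(1\{a_{1:m}=w\}+A^{-m/2}\big)\le\tfrac12 .$$

Fix an algorithm. Let $\mathbb P_0$ and $\mathbb P_w$ be the laws of the interaction, and let $N_w$ count the episodes with $a_{1:m}=w$. The inequality $-\log(1+x)\le-x+x^2$ for $x\ge-1/2$ and the chain rule give
$$\mathrm{KL}(\mathbb P_0\,\|\,\mathbb P_w)\le2\varepsilon^2C_1^{2m}\big(\mathbb E_0N_w+TA^{-m}\big).$$
The average of the right side over $w$ is at most $1/4$. By Pinsker's and Jensen's inequalities, the average total variation distance between $\mathbb P_0$ and $\mathbb P_w$ is less than $3/8$.

**Step 5: the reward.** Take $u=\frac12(1+v_{m+1}(y_{m+1}))$, and put $c_2=\int v_{m+1}^2p_0$. This constant is positive and does not depend on $T$. Under the null model, $v_{m+1}(y_{m+1})$ is centered and independent of the preceding history. So (11) gives
$$\Big|J_{M_w}(\pi)-\frac12-\frac{c_2\varepsilon_0}2\,\mathbb E_0^\pi\prod_{j\le m}\iota_j\psi_j(y_j)\Big|\le2^mT^{-2}.$$
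Let $\pi[w]$ be the probability that $\pi$ plays $w$ under the null model. Comparing $\pi$ with the policy that always plays $w$, and using (10),
$$\bar J_{M_w}-J_{M_w}(\pi)\ge\frac{c_2\varepsilon}2\big(10^{-m}-C_1^m\pi[w]\big)-2^{m+1}T^{-2}.$$
If $\pi[w]\le8A^{-m}$ and $T$ is large, this is at least $c_2\varepsilon10^{-m}/5$.

Since $\sum_w\hat\pi[w]=1$, the condition $\hat\pi[w]\le8A^{-m}$ fails for at most one eighth of the words. By Step 4, there is a word $w$ for which it holds with $\mathbb P_w$-probability at least $1/2$. The risk at $M_w$ is therefore at least
$$\frac{c_2\,\varepsilon\,10^{-m}}{10}=\frac{c_2}{40}\,\frac{(A/C_0)^{m/2}}{\sqrt T}.$$

**Step 6: truncation.** All the conditional densities of $z_1,\dots,z_{m+1}$ are at most $6\phi_s$. Project these variables onto $[-R,R]$. As $R\ge\log T$, this changes the risk by $O(Tme^{-R^2/(2s)})=o(1/T)$. Finally, Proposition 1 with $\eta\to0$ replaces each $M_w$ by a model with deterministic transitions, with an arbitrarily small change in the risk. ∎

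### 4.2 Statements and proofs of auxiliary results

#### 4.2.1 Statements and proofs of propositions

**Proposition 1.** *For every $\eta\in(0,1/3]$ and $M\in\mathcal M$, some $M'\in\mathcal M_\eta$ satisfies $\sup_\pi\|P_M^\pi-P_{M'}^\pi\|\le CHA\eta$. For $\eta=(HAT)^{-3}$, we have $\log|\mathcal M_\eta|\le CHAS^4$.*

**Proof.** Let $\eta'=\eta/(r^3|Y|)$. There are at most $HAr^3$ coefficients, each bounded by $C$. Hence $\log|\mathcal M_\eta|\le HAr^3\log(C/\eta')$, which gives the second claim.

Partition $Z$ into finitely many sets on which $c$ is nearly constant, and move the mass of $Q_h$ in each set to one point of that set. For a fine enough partition, the coefficients change by at most $\eta'$.

We now use the theorem of Dvoretzky, Wald and Wolfowitz (1951). It states that, given finitely many atomless finite signed measures $\omega_i$ and measurable functions $p_1,\dots,p_J\ge0$ with sum $1$, there is a measurable partition $(I_l)$ with $\omega_i(I_l)=\int p_l\,d\omega_i$ for all $i,l$. Apply it to the measures $f_{1,i}f_{\kappa,j}\,dx$, for each $h$ and $a$. This makes the transitions deterministic without changing the coefficients. So some $M'\in\mathcal M_\eta$ has all its coefficients within $2\eta'$ of those of $M$.

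Fix $z\in Z$ and $a$, and consider the function of $(y,x')$ given by
$$\iint\phi_1(x-z)\,\phi_\kappa(y-x)\,\phi_1(x'-z')\,(Q_h-Q_h')(dz'\mid x,a)\,dx .$$
The region $y\notin Y$ contributes at most $2\eta$ to its $L^1$ norm. On the rest, replace the three Gaussian kernels by their approximations (2). This costs at most $2((1+\eta)^3-1)$ and leaves
$$\sum_{i,j,k}c_i(z)c_j(y)f_{1,k}(x')\,(\theta-\theta')_{h,a,i,j,k},$$
whose norm is at most $Cr^3|Y|\eta'$. The function therefore has norm at most $C\eta$. In the same way, $\|\phi_1*(\mu-\mu')\|\le C\eta$.

Integrate over $z$ against $\alpha_h^M$, sum over $a$, and use (4). This gives
$$\|\phi_1*(\alpha_{h+1}^M-\alpha_{h+1}^{M'})\|_\pi\le\|\phi_1*(\alpha_h^M-\alpha_h^{M'})\|_\pi+CA\eta .$$
The claim follows because $\|P_M^\pi-P_{M'}^\pi\|=\|q_H^M-q_H^{M'}\|_\pi$. ∎

For the next two propositions, fix $M^\star$, $m$, $\rho$ and $K$ as in the proof of Theorem 1. To avoid boundary cases, we add $m$ artificial steps at each end of the episode. Time starts at $1-m$ with $\alpha_{1-m}=\delta_0$. We set $Q_0=\mu$, and $Q_t=\delta_0$ for $t<0$ and for $t\ge H$. Policies take uniform actions at the added steps and ignore the added observations. These observations are independent noise, so distances between episode laws are unchanged.

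Lemma 1 provides $D_i,E_i\in L^1$, for $1\le i\le m$, such that
$$\phi_1=D_i*\phi_{1+\kappa}+E_i,\qquad \|D_i\|\prod_{j>i}\|E_j\|\le K,\qquad \prod_{j=1}^m\|E_j\|\le\rho. \tag{12}$$
Let $M$ be a candidate model, and let $q=(q_s)$ be a family of $L^1$-valued functions, with $q_s$ depending on $o_{<s}$. Define the *corrected filter* $W_t[q]=\nu_m$ by
$$\nu_0=0,\qquad \nu_i=B_s^M(o_s)\big(D_i*q_s+E_i*\nu_{i-1}\big),\quad s=t-m-1+i .$$
It runs the dynamics of $M$ for $m$ steps, each time replacing the low frequencies of the state by a deconvolution of $q_s$. Inserting observed low frequencies into a model is a familiar device in data assimilation (Hayden et al., 2011). Define the *defect*
$$\Delta_t[q]=W_{t+1}[q]-B_t^M(o_t)\big(\phi_1*W_t[q]\big),\qquad \Delta_t=\Delta_t[q^\star],\qquad 1\le t<H+m .$$
Let $1_t$ be the indicator that $y_{t-m},\dots,y_t$ all lie in $Y$.

**Proposition 2.** *(i) For every policy $\pi$,*
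$$\|P_M^\pi-P_\star^\pi\|\le C\rho+\sum_t\|1_t\Delta_t\|_\pi .$$
*(ii) Fix $o_{<t-m}$, and let $\pi'$ be any policy for the steps $t-m,\dots,t$. With $\|\cdot\|_{\pi'}$ integrating over these steps only,*
$$\|\Delta_t\|_{\pi'}\le2mK\,\|q_t^\star-q_t^M\|_{\pi'}+2\rho\,\|\alpha^M_{t-m}\| .$$
*(iii) We have $\Delta_t=L_t^M(\phi_1*\alpha^\star_{t-m})$, where $L_t^M$ is a signed sum of $2m$ operators of the form $B_tG_t\cdots B_{t-m}G_{t-m}$. Each $B_s$ is $B_s^M(o_s)$ or $B_s^\star(o_s)$. The $G_s$ are convolutions with fixed signed measures, and the product of their norms is at most $K$.*

**Proof.** By (12), $\phi_1*\alpha_s^M=D_i*q_s^M+E_i*\alpha_s^M$. So the filter of $M$ obeys the recursion that defines $W_t[q^M]$, started from $\alpha^M_{t-m}$ instead of $0$. Subtracting the two recursions, and using (4) and (12), gives
$$\|W_t[q^M]-\alpha_t^M\|_\pi\le\rho\,\|\alpha_{t-m}^M\|_\pi. \tag{13}$$
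Unrolling the recursion gives
$$\|W_t[q]\|_\pi\le K\sum_{s=t-m}^{t-1}\|q_s\|_\pi. \tag{14}$$
Both bounds also hold when the history before time $t-m$, or before an earlier time, is frozen.

(i) For $s\le0$ we have $q_s^\star=q_s^M$. For $s\ge H$ we have $B_s^\star=B_s^M$. Applying (13) to $M$ and to $M^\star$, we obtain
$$\|W_1[q^\star]-\alpha_1^M\|_\pi\le\rho,\qquad \|W_{H+m}[q^\star]-\alpha^\star_{H+m}\|_\pi\le\rho .$$
By the definition of the defect,
$$W_{t+1}[q^\star]-\alpha^M_{t+1}=\Delta_t+B_t^M(o_t)\big(\phi_1*(W_t[q^\star]-\alpha_t^M)\big).$$
Multiply by the indicator that all observations so far lie in $Y$, apply (4), and iterate. On such histories, $\alpha^\star_{H+m}-\alpha^M_{H+m}$ has norm at most $2\rho+\sum_t\|1_t\Delta_t\|_\pi$. The other histories have probability at most $(H+2m)\eta\le\rho$ under each model. Taking total masses of the filters proves (i).

(ii) By linearity, $\Delta_t=\Delta_t[q^\star-q^M]+\Delta_t[q^M]$. By (13) and (4), the second term has norm at most $2\rho\|\alpha^M_{t-m}\|$. For the first, apply (14). The quantity $\|q_s^\star-q_s^M\|_{\pi'}$ is nondecreasing in $s$, because taking a marginal contracts $L^1$ distance. So the first term has norm at most $2mK\|q_t^\star-q_t^M\|_{\pi'}$.

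(iii) Unroll $W_t$ and $W_{t+1}$ into $m$ terms each. In every term, write $q_s^\star=\phi_\kappa*\phi_1*\alpha_s^\star$, and expand $\alpha_s^\star$ back to time $t-m$. The kernels in a term are $D_i,E_{i+1},\dots,E_m$ and Gaussian densities. Hence (12) bounds the product of their norms. ∎

**Proposition 3.** *For each version of the procedure and each $t$, there are seminorms $N_t^M$ on $\mathbb R^{d'}$, not depending on $\pi$, and measures $\lambda_t^\pi$, not depending on $M$, such that (5) and (6) hold. They satisfy $N_t^M(v)\le\Lambda_1|v|$ and $\int|v|\,d\lambda_t^\pi\le\Lambda_2$, where*

* *for the exploring version, $d'=r$ and $\log(2+T\Lambda_1\Lambda_2)\le CS$;*
* *for the online version, $d'=r(Ar)^{m+1}$ and $\log(2+T\Lambda_1\Lambda_2)\le CmS$.*

**Proof.** Note that $m^2K\eta\le C\rho$. Put $\Psi=\int c\,d\alpha^\star_{t-m}\in\mathbb R^r$. The measure $\alpha^\star_{t-m}$ is positive and supported in $Z$. So by (2),
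$$\Big\|\phi_1*\alpha^\star_{t-m}-\sum_j\Psi_jf_{1,j}\Big\|\le\eta\,\|\alpha^\star_{t-m}\| . \tag{15}$$

*Exploring version.* Define
$$N_t^M(v)=\sup_{\pi'}\Big\|L_t^M\sum_jv_jf_{1,j}\Big\|_{\pi'},$$
and let $\lambda_t^\pi$ be the image of $\pi(o_{<t-m})\,do_{<t-m}$ under $\Psi$. By (4) and Proposition 2(iii), $\|L_t^Mf\|_{\pi'}\le2mK\|f\|$. We may therefore take $\Lambda_1=CmKr$ and $\Lambda_2=r$. Moreover, by (15),
$$\Big|N_t^M(\Psi)-\sup_{\pi'}\|\Delta_t\|_{\pi'}\Big|\le2mK\eta\,\|\alpha^\star_{t-m}\| .$$
Hence $\|\Delta_t\|_\pi\le e_t(M,\pi)+C\rho$, and Proposition 2(i) gives (5).

For (6), use the Cauchy–Schwarz inequality and $\pi'\le1$:
$$\|q_t^\star-q_t^M\|_{\pi'}\le\Big(\int\big(\sqrt{q_t^\star}-\sqrt{q_t^M}\big)^2\,do_{t-m}\cdots do_{t-1}\,dy_t\Big)^{1/2}\big(2\|\alpha^\star_{t-m}\|+2\|\alpha^M_{t-m}\|\big)^{1/2}.$$
The right side does not depend on $\pi'$. Counting measure on the $m$ actions is $A^m$ times the uniform law. Integrate against $\pi(o_{<t-m})$ and apply Cauchy–Schwarz again. Since Hellinger distance decreases under marginalization, the result is at most $2A^{m/2}\,\mathsf h(M,\pi^{(\max(1,t-m))})$. Proposition 2(ii) now gives (6).

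*Online version.* In the representation of Proposition 2(iii), replace $\phi_1*\alpha^\star_{t-m}$ by $\sum_j\Psi_jf_{1,j}$. In each operator $B_s$, replace $\phi_\kappa(y_s-x)$ by $\sum_jc_j(y_s)f_{\kappa,j}(x)$. Call the result $\tilde\Delta_t$.

By (2), each new operator differs from $1_Y(y_s)B_s$ by an operator that satisfies (4) with an extra factor $\eta$. Together with (15), this gives
$$\|1_t\Delta_t-\tilde\Delta_t\|_\pi\le2mK\big((1+\eta)^{m+2}-1\big)\le C\rho . \tag{16}$$
Let $\mathsf e_a$ denote the standard basis of $\mathbb R^A$. The measure $\tilde\Delta_t$ is a linear function of
$$\tilde\Psi=\Psi\otimes\bigotimes_{s=t-m}^t\big(c(y_s)\otimes\mathsf e_{a_s}\big)\in\mathbb R^{r(Ar)^{m+1}} .$$
The linear map depends on $M$, but not on the history or the policy. Let $N_t^M(v)$ be the total variation norm of the image of $v$. Let $\lambda_t^\pi$ be the image of $\pi(o_{\le t})\,do_{\le t}$ under $\tilde\Psi$. Then $e_t(M,\pi)=\|\tilde\Delta_t\|_\pi$, and (5) follows from (16) and Proposition 2(i).

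Integrating Proposition 2(ii) over the past gives
$$\|\Delta_t\|_\pi\le2mK\|P_M^\pi-P_\star^\pi\|+2\rho\le4mK\,\mathsf h(M,\pi)+2\rho .$$
With (16), this proves (6). Finally, by (3) we may take $\Lambda_1=2mKC^{m+2}\sqrt{d'}$ and $\Lambda_2=r(r|Y|)^{m+1}$. ∎

#### 4.2.2 Appendix

The first lemma starts from a band-limited deconvolution kernel, as in Stefanski and Carroll (1990) and Fan and Truong (1993). The gain comes from the choice of the successive cutoffs.

**Lemma 1.** *If $\beta^m\ge4$, there are $D_i,E_i\in L^1$ satisfying (12) with $\rho=T^{-1/2}$ and $K=CT^{2\beta^{-m}}$.*

**Proof.** Fix a smooth function $\psi$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. For $\Theta\ge1$, define $D$ and $E$ by their Fourier transforms
$$\hat D(\omega)=\psi\big(\tfrac12|\omega|^2-\Theta\big)e^{\kappa|\omega|^2/2},\qquad \hat E(\omega)=\big(1-\psi(\tfrac12|\omega|^2-\Theta)\big)e^{-|\omega|^2/2}.$$
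Then $\phi_1=D*\phi_{1+\kappa}+E$. The derivatives of order at most $d$ of $\hat D$ and $\hat E$ are bounded, respectively, by
$$C(1+|\omega|)^de^{\kappa\Theta}1\{|\omega|^2\le2\Theta+2\}\qquad\text{and}\qquad C(1+|\omega|)^de^{-|\omega|^2/2}1\{|\omega|^2\ge2\Theta\}.$$
By the Cauchy–Schwarz inequality and Plancherel's theorem, $\|f\|\le C\sum_{|j|\le d}\|\partial^j\hat f\|_2$. Hence $\|D\|\le C\Theta^de^{\kappa\Theta}$ and $\|E\|\le C\Theta^de^{-\Theta}$. For $v$ larger than a constant, the choice $\Theta=v/\kappa-\sqrt v/2$ gives
$$\|D\|\le e^v,\qquad \|E\|\le e^{-v/\kappa+\sqrt v}.$$

Let $v_0=\max(C,\,2\beta^{-m}\log T)$ with $C$ large, and set $v_{k+1}=\beta v_k-\sqrt{v_k}$. This sequence is nondecreasing, and $v_k\le\beta^kv_0$. Therefore
$$\beta^{-m}v_m=v_0-\sum_{k<m}\beta^{-k-1}\sqrt{v_k}\ge v_0-\sqrt{v_0}\sum_{k\ge0}\beta^{-k/2}\ge v_0/2 .$$
Take for $(D_{m-k},E_{m-k})$ the pair associated with $v_k$, so that $\|E_{m-k}\|\le e^{v_k-v_{k+1}}$. The products telescope:
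$$\|D_{m-k}\|\prod_{j>m-k}\|E_j\|\le e^{v_0}\le K,\qquad \prod_j\|E_j\|\le e^{v_0-v_m}\le e^{-\beta^mv_0/4}\le T^{-1/2}.\qquad∎$$

**Lemma 2.** *There are functions $c_j$ and $f_{v,j}$ satisfying (2) and (3).*

**Proof.** Partition $Y$ into unit cubes, and let $y_0$ be the center of one of them. The function $\zeta\mapsto\phi_v(y_0+\zeta-x)$ is entire. On the unit polydisc it is bounded by $C\phi_{3v/2}(y_0-x)$. By Cauchy's estimates, its Taylor coefficients obey the same bound.

Keep the monomials of degree less than $k$ in each variable. For $y$ in the cube, $|y-y_0|_\infty\le1/2$, so the remainder is at most
$$C2^{-k}\phi_{3v/2}(y_0-x)\le C2^{-k}\phi_{2v}(y-x).$$
Take $k=\lceil C\log(1/\eta)\rceil$. Let the $c_j$ be these monomials multiplied by the indicators of their cubes, and let the $f_{v,j}$ be the Taylor coefficients. Then $r=|Y|k^d$, and (2) and (3) hold. ∎

The next lemma is the usual likelihood argument behind optimistic maximum likelihood (Liu et al., 2022; Chen, Bai and Mei, 2023).

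**Lemma 3.** *Suppose that the true model $M^\star$ belongs to $\mathcal M_\eta$. With probability at least $1-1/T$, the following holds for all $k$. We have $M^\star\in\mathcal C_k$, and every $M\in\mathcal C_k$ satisfies $\sum\mathsf h^2(M,\pi)\le4\ell$, where the sum is over the episodes played before round $k$.*

**Proof.** Given the past, the square root of the likelihood ratio of an episode has mean $1-\mathsf h^2/2\le e^{-\mathsf h^2/2}$. So
$$\exp\Big(\tfrac12\big(\mathcal L_k(M)-\mathcal L_k(M^\star)\big)+\tfrac12\sum\mathsf h^2(M,\pi)\Big)$$
is a nonnegative supermartingale. By Ville's inequality and a union bound, with probability at least $1-1/T$,
$$\mathcal L_k(M)-\mathcal L_k(M^\star)+\sum\mathsf h^2(M,\pi)\le2\ell\qquad\text{for all }k\text{ and }M.$$
Both claims follow from the definition of $\mathcal C_k$. ∎

The last lemma is an elliptical potential inequality for seminorms. Closely related inequalities appear in Liu et al. (2023) and Chen, Bai and Mei (2023).

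**Lemma 4.** *Let $N_1,\dots,N_n$ be seminorms and $\lambda_1,\dots,\lambda_n$ measures on $\mathbb R^{d'}$, with $N_k(v)\le\Lambda_1|v|$ and $\int|v|\,d\lambda_k\le\Lambda_2$. Put $e_{kl}=\int N_k\,d\lambda_l$. If $b\ge1$ and $\sum_{l<k}e_{kl}^2\le b^2$ for every $k$, then*
$$\sum_{k\le n}\min(1,e_{kk})\le2b\,\Gamma\sqrt n,\qquad \Gamma=4d'\log(2+n\Lambda_1\Lambda_2).$$

**Proof.** Rescale so that $\Lambda_1=1$, and ignore any mass at the origin. Starting from $V_1=I$, define
$$|v|_k=(v^\top V_k^{-1}v)^{1/2},\qquad n_k=\int|v|_k\,d\lambda_k,\qquad s_k=\min(n_k,1/n_k),$$
$$V_{k+1}=V_k+s_k\int\frac{vv^\top}{|v|_k}\,d\lambda_k(v).$$
Since $s_k\le1$ and $|v|\le\|V_k\|_{\rm op}^{1/2}|v|_k$, we have $\|V_{k+1}\|_{\rm op}\le\|V_k\|_{\rm op}+\Lambda_2\|V_k\|_{\rm op}^{1/2}$. Hence $\|V_{n+1}\|_{\rm op}\le(1+n\Lambda_2)^2$. Also $\det V_{k+1}\ge(1+s_kn_k)\det V_k$, and $s_kn_k=\min(1,n_k^2)$. It follows that
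$$\sum_ks_k^2\le\sum_k\min(1,n_k^2)\le2\log\det V_{n+1}\le\Gamma .$$

Expanding $v=V_kV_k^{-1}v$ gives
$$v=V_k^{-1}v+\sum_{l<k}s_l\int v'\,\frac{v'^\top V_k^{-1}v}{|v'|_l}\,d\lambda_l(v').$$
Now $|V_k^{-1}v|\le|v|_k$, and $|v'^\top V_k^{-1}v|\le|v'|_k|v|_k\le|v'|_l|v|_k$. Applying $N_k$, we get
$$N_k(v)\le|v|_k\Big(1+\sum_{l<k}s_le_{kl}\Big)\le2b\sqrt\Gamma\,|v|_k .$$
Thus $\min(1,e_{kk})\le2b\sqrt\Gamma\min(1,n_k)$. Sum over $k$ and apply the Cauchy–Schwarz inequality. ∎
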